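\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb R}
\newcommand\Pro{\mathbb P}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Next-order asymptotics of the Kantorovich potential]{Next-order asymptotics of the Kantorovich potential for the Optimal Transport with Coulomb and other repulsive costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the second term in the expansion at infinity of the Kantorovich potential for the Multimarginal Optimal Transport with Coulomb, logarithmic and Riesz costs, and we show that this expansion is optimal. Among interactions with an eventually log-convex force, we also characterise those for which the known leading-order asymptotics holds for every density. The Yukawa interaction is not one of them.
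\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq2$, $d\geq1$, and let $w:(0,\infty)\to\R$ be a decreasing pair interaction. We write $w(0):=w(0^+)$, and $w(x):=w(|x|)$, $\hat x:=x/|x|$ for vectors. By a \emph{density} we mean a function $\rho\in L^1(\R^d,\R_+)$ of mass $N$ such that $\int_{|x|>1}|w|\rho<\infty$. This paper concerns the multimarginal transport problem
\begin{equation}\label{SCE}\tag{\sffamily SCE}
F(\rho):=\min_{\Pro\,\mapsto\,\rho}\int_{(\R^d)^N}c\dd\Pro,\qquad c(z_1,\dots,z_m):=\sum_{1\leq i<j\leq m}w(z_i-z_j),
\end{equation}
where $\Pro$ ranges over the probability measures whose $N$ marginals all equal $\rho/N$. The main examples are the \emph{Riesz interactions}
\[
w_s(t)=t^{-s}\quad(s>0),\qquad w_0(t)=-\log t,\qquad w_s(t)=-t^{-s}\quad(s<0).
\]
The Coulomb case is $s=d-2$. For $d=3$ it gives the \emph{Strictly-Correlated Electrons} functional of Density-Functional Theory, surveyed in \cite{FGG}.

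Call $u:\R^d\to[-\infty,\infty)$ \emph{admissible} if $\sum_{i=1}^Nu(x_i)\leq c(x_1,\dots,x_N)$ everywhere. The dual form of \eqref{SCE} is
\begin{equation}\label{KD}\tag{\sffamily KD}
F(\rho)=\max\Big\{\int_{\R^d}u\rho\ :\ u\text{ admissible and $\rho$-integrable}\Big\},
\end{equation}
and its maximisers are the \emph{Kantorovich potentials}. For a finite configuration $Y=(y_i)_i$ we set
\[
W(x,Y):=\sum_iw(x-y_i),\qquad\cE(Y):=c(Y)-\sum_iu(y_i),\qquad P(Y):=\sum_iy_i .
\]
These are the potential generated by $Y$, its energy in the external field $-u$, and its dipole moment. A real-valued $u$ is \emph{$c$-conjugate} if
\begin{equation}\label{conj}
u(x)=u^c(x):=\inf_{Y\in(\R^d)^{N-1}}\big\{W(x,Y)+\cE(Y)\big\}\qquad\text{for all }x\in\R^d.
\end{equation}
Every Kantorovich potential agrees $\rho$-almost everywhere with a $c$-conjugate one (Lemma~\ref{lem:pot}), so we state our results for the latter.

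Confirming a prediction from the physics literature \cite{SGS,FGG}, Lelotte \cite{L} proved that
\begin{equation}\label{old}
u(x)=C_u+\frac{N-1}{|x|^s}+o\Big(\frac1{|x|^s}\Big)\qquad(w=w_s,\ s>0)
\end{equation}
as $x\to\infty$ in the support of $\rho$. His proof rests on \emph{dissociation at infinity}: an optimal configuration has at most one particle outside a large ball. He also remarks on an extension of this property to interactions comparable with an inverse power. Di Marino and Lelotte \cite{DL} have since used \eqref{old} to show that Lieb--Oxford optimisers have compact support, which in turn enters Rosenzweig's proof of their existence \cite{R}. To our knowledge, \eqref{old} is the most precise general statement available. Its proof bounds the remainder by $O(|x|^{-s-1})$, but does not identify it.

We identify this remainder, and we find the exact condition on $w$ under which such a law holds. Throughout, we assume that $w\in C^1(0,\infty)$ and that the \emph{force} $f:=-w'$ satisfies
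\begin{equation}\label{A}\tag{\sffamily A}
f>0,\qquad\lim_{t\to\infty}f(t)=0,\qquad\log f\text{ is convex on some }[t_0,\infty).
\end{equation}
After adding a constant, either $w(\infty)=0$ or $w(\infty)=-\infty$. We say that $w$ is \emph{long-range} if there is a constant $\Lambda$ such that
\begin{equation}\label{LR}\tag{\sffamily LR}
\sqrt{2-\lambda}\;f(t)\leq\Lambda\int_{\lambda t}^\infty f\qquad\text{for all large $t$ and all }\lambda\in[1,2].
\end{equation}
Both conditions hold for $w_s$ whenever $s>-1$.

\begin{theorem}[Two-term asymptotics]\label{thm:main}
Assume \eqref{LR}. Let $\rho$ be a density with unbounded support and $u$ a $c$-conjugate Kantorovich potential. Then $\cE$ attains its infimum $C_u$ over $(\R^d)^{N-1}$, and the set $\Sigma$ of its minimisers is compact. With $K_u:=\conv P(\Sigma)$, we have
\begin{equation}\label{new}
\boxed{u(x)=C_u+(N-1)\,w(x)+f(|x|)\min_{p\in K_u}\hat x\cdot p+o\big(f(|x|)\big)}
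\end{equation}
as $|x|\to\infty$ in $\R^d$. Moreover, if $(x,Y)$ lies in the support of a minimiser of \eqref{SCE} and $|x|\to\infty$, then
\begin{equation}\label{select}
\dist(Y,\Sigma)\to0\qquad\text{and}\qquad\hat x\cdot P(Y)-\min_{p\in K_u}\hat x\cdot p\to0.
\end{equation}
\end{theorem}

For the Coulomb cost in three and in two dimensions, this reads
\begin{align*}
u(x)&=C_u+\frac{N-1}{|x|}+\frac1{|x|^2}\min_{p\in K_u}\hat x\cdot p+o\Big(\frac1{|x|^2}\Big)&&(d=3),\\
u(x)&=C_u-(N-1)\log|x|+\frac1{|x|}\min_{p\in K_u}\hat x\cdot p+o\Big(\frac1{|x|}\Big)&&(d=2).
\end{align*}
The set $\Sigma$ consists of the ground states of the ion left behind, and the escaping particle selects one with the most favourable dipole moment. Thus the new term is an ordinary dipole potential only when $K_u$ is a point. Our second theorem shows that \eqref{LR} cannot be weakened, even at leading order.

\begin{theorem}[Characterisation of the interactions]\label{thm:iff}
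Fix $d\geq2$ and $N\geq3$. The following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item The interaction $w$ satisfies \eqref{LR}.
\item For every density and every minimiser $\Pro$ of \eqref{SCE}, there is a ball outside which there is $\Pro$-almost surely at most one particle.
\item For every density with unbounded support, every $c$-conjugate Kantorovich potential satisfies $u=C+(N-1)w+o(|w|)$ at infinity, for some constant $C$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{LR} holds if $w(\infty)=-\infty$ or if $f(t)=O(f(3t))$, for instance for the soft Coulomb interaction $(1+t^2)^{-1/2}$. It fails for the Yukawa interaction $e^{-t}/t$ and for $e^{-t^\alpha}$, $0<\alpha\leq1$. The transition lies beyond all inverse powers. Indeed, if $w(t)=e^{-\gamma\log^2t}$ for large $t$, then $f(t)/w(\lambda t)\asymp t^{2\gamma\log\lambda-1}\log t$. Hence (i)--(iii) hold exactly when
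\[
\gamma<\frac1{2\log2}.
\]
For the failure at the critical value, take $\lambda=2-1/\log t$.
\end{remark}

\begin{remark}
The range $s>-1$ is sharp for dissociation. Let $w(t)=-t^a$ with $a\geq1$, let $N=2$ and let $\rho$ be even. Since $|x-y|^a\leq2^{a-1}(|x|^a+|y|^a)$, it is optimal to pair $x$ with $-x$, and $2^{a-1}w$ is a Kantorovich potential. Both particles escape together, and for $a>1$ the leading coefficient is not $N-1$.
\end{remark}

Next we show that, already for two particles, nothing more can be said in general about $K_u$ or about the error in \eqref{new}.

\begin{theorem}[Optimality of the expansion]\label{thm:opt}
Let $N=2$, $d\geq2$ and $w=w_s$ with $s>-1$.
\begin{enumerate}[label=\rm(\alph*)]
\item For every non-empty compact convex set $K\subset\R^d$ there is a density, smooth and positive on the connected open set $\R^d\setminus K$ and zero on $K$, all of whose $c$-conjugate Kantorovich potentials satisfy $K_u=K$.
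\item For every positive function $\eta(t)$ decreasing to $0$ there are a radial density, positive almost everywhere, and a $c$-conjugate Kantorovich potential with $K_u=\{0\}$ and $u(x)\leq C_u+w(x)-\eta(|x|)f(|x|)$ for large $|x|$.
\end{enumerate}
\end{theorem}

Taking for $K$ a segment, we see that the second term in \eqref{new} may be a non-smooth function of the direction even when $\rho>0$ almost everywhere.

In the Coulomb case, define $c_d>0$ by $-\Delta w_{d-2}=c_d\delta_0$. The distribution $\rho_{\rm ext}:=-\Delta u/c_d$ is the \emph{dual charge} of \cite{L2}. Its total mass was shown in \cite{L} to be $N-1$ for $d\geq3$, under a geometric condition on the support of $\rho$. Theorem~\ref{thm:main} gives the rate at which this mass is reached.

\begin{corollary}[Tail of the dual charge]\label{cor}
Let $d\geq2$ and $w=w_{d-2}$, and let $\rho,u$ be as in Theorem~\ref{thm:main}. Then $\rho_{\rm ext}$ is a positive measure and
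\[
\rho_{\rm ext}(B_t)=N-1-\frac{(d-1)\,\mathsf b(K_u)}{2t}+o\Big(\frac1t\Big)\qquad\text{as }t\to\infty.
\]
Here $\mathsf b(K)$ is the mean width of $K$, that is, the average over $\theta\in\mathbb S^{d-1}$ of $\max_{p\in K}\theta\cdot p-\min_{p\in K}\theta\cdot p$.
\end{corollary}

Dissociation under \eqref{LR} is established in Section~\ref{sec:diss}. Theorems~\ref{thm:main} and~\ref{thm:opt} and Corollary~\ref{cor} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:iff} in Section~\ref{sec:fail}.

\section{Dissociation at infinity}\label{sec:diss}

For a $c$-conjugate Kantorovich potential $u$, consider the contact set
\[
\Gamma_u:=\{X\in(\R^d)^N:\cE(X)=0\}.
\]
By \eqref{conj}, $u$ is upper semicontinuous, so $\cE$ is lower semicontinuous. As $\cE\geq0$ on $(\R^d)^N$, the symmetric set $\Gamma_u$ is closed. It therefore contains the support of every minimiser of \eqref{SCE}.

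\begin{theorem}[Dissociation for long-range interactions]\label{thm:diss}
Assume \eqref{LR}, and let $u$ be a $c$-conjugate Kantorovich potential. There is $R>0$ such that no configuration in $\Gamma_u$ has two particles outside $B_R$.
\end{theorem}

For $w_s$ with $s>0$ this is due to Lelotte \cite{L}, whose argument uses that $w(2t)$ and $w(t)$ are comparable. We work one order further. Two distant particles can only coexist by sharing the cost of a small displacement of the others. If both are at distance $t$ from the origin and at distance $\lambda t$ from each other, they gain about $\sqrt{2-\lambda}\,f(t)$ per unit of displacement, and they pay the repulsion $w(\lambda t)$. This is the origin of \eqref{LR}.

We first record some consequences of \eqref{A}. Let $-\kappa$ be the right derivative of $\log f$, and enlarge $t_0>0$ so that $\kappa(t_0)<\infty$. On $[t_0,\infty)$ the function $\kappa$ is positive and non-increasing, so $w$ is strictly convex there. For $t\geq t_0$ and $a\geq0$ we have
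\begin{equation}\label{shift}
e^{-a\kappa(t)}f(t)\leq f(t+a)\leq e^{-a\kappa(\infty)}f(t).
\end{equation}
If $w(\infty)=0$, integration gives
\begin{equation}\label{shiftw}
w(t+a)\geq e^{-a\kappa(t)}w(t),\qquad f(t)\leq\kappa(t)w(t).
\end{equation}
The upper bound in \eqref{shift} shows that \eqref{LR}, with $\lambda=3/2$, forces $\kappa(\infty)=0$. Under \eqref{LR}, the function $\vartheta(t):=1/t+\kappa(t/2)$ thus decreases to $0$. For bounded $z$, \eqref{shift} gives $\nabla_zw(x-z)=f(|x|)\big(\hat x+O(\vartheta(|x|))\big)$. Hence, uniformly for $z,z'$ in a bounded set,
\begin{equation}\label{taylor}
\frac{w(x-z)-w(x-z')}{f(|x|)}=\hat x\cdot(z-z')+O\big(|z-z'|\,\vartheta(|x|)\big)\quad\text{as }|x|\to\infty.
\end{equation}

To treat interactions which are unbounded below, we set
\[
\omega(x):=w(t_0+|x|),\qquad k(x,y):=w(x-y)-\omega(x)-\omega(y).
\]
By convexity, $w(t_0+a+b)-w(t_0+a)-w(t_0+b)$ is non-decreasing in $a,b\geq0$. Since $w(x-y)\geq w(t_0+|x|+|y|)$, we obtain, for $|x|,|y|\geq a$,
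\begin{equation}\label{k}
k(x,y)\geq k_*(a):=-w(t_0)+\int_0^a\big(f(t_0+t)-f(t_0+t+a)\big)\dd t\geq-w(t_0).
\end{equation}
If $w(\infty)=-\infty$, then $k_*(a)\to\infty$ as $a\to\infty$, by Fatou's lemma. With $\phi:=u-(N-1)\omega$ we have
\begin{equation}\label{renorm}
\cE(x_1,\dots,x_N)=\sum_{i<j}k(x_i,x_j)-\sum_i\phi(x_i).
\end{equation}

The next two lemmas do not use \eqref{LR}. The first adapts \cite[Lem.~3.3]{BCD} to our setting; see also \cite[Thm.~2]{DL}.

\begin{lemma}\label{lem:pot}
For every density, \eqref{KD} holds and has a maximiser. Every Kantorovich potential agrees $\rho$-almost everywhere with a $c$-conjugate one. For every $c$-conjugate Kantorovich potential, $\phi$ is bounded.
\end{lemma}

\begin{proof}
Suppose that $w(0)=\infty$. By \cite[Thm.~4.1]{GKR}, the minimum in \eqref{SCE} is attained and equals $\int u\rho$ for some $u\in L^1(\rho)$ satisfying the constraint $\rho^{\otimes N}$-almost everywhere. That theorem requires $w$ to be continuous and decreasing, $\rho$ to have small mass on small balls, and $\int_{|x|>1}w(2x)\rho>-\infty$. The last condition follows from \eqref{k} with $y=-x$. Keep $u$ at the density points of $\{\rho>0\}$ where it is approximately continuous, and set $u=-\infty$ elsewhere. By continuity of $c$, the result is admissible. If $w(0)<\infty$, the continuous cost $\sum_{i<j}k(x_i,x_j)$ lies between a constant and a sum of integrable functions of one variable. For such costs duality holds with attainment \cite[Thm.~2.21]{K}, and we average the $N$ optimal dual functions.

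Now let $u$ be any Kantorovich potential. Choose $2(N-1)$ distinct points where $u$ is finite, and split them into two configurations of $N-1$ points. Every $x$ is at least a fixed distance away from one of the two, so $u^c\leq(N-1)\omega+C$. Thus $\phi\leq C$. By \eqref{k} and \eqref{renorm}, $u_1:=\max\{u,(N-1)\omega-C'\}$ is admissible for large $C'$. For the same reason, $\phi$ is bounded below if $u=u^c$.

Every admissible function above $u_1$ lies below $u^c$, so Zorn's lemma provides a maximal one, $\tilde u$. The function $((N-1)\tilde u+\tilde u^c)/N\geq\tilde u$ is also admissible, whence $\tilde u=\tilde u^c$. In particular $\tilde u$ is Borel, and it is $\rho$-integrable because $\omega$ is. Finally $\tilde u\geq u$ and $\int\tilde u\rho\leq F(\rho)=\int u\rho$, so $\tilde u=u$ $\rho$-almost everywhere.
\end{proof}

The second lemma collects comparison arguments from \cite{L2,L}.

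\begin{lemma}\label{lem:comp}
Let $w(\infty)=0$ and let $u$ be a $c$-conjugate Kantorovich potential. Set $C_u:=\inf_{(\R^d)^{N-1}}\cE$ and $v:=u-C_u$.
\begin{enumerate}[label=\rm(\alph*)]
\item We have $v\geq0$, $v\to0$ at infinity, and $v(x)\geq W(x,Y)$ if $(x,Y)\in\Gamma_u$.
\item Consider a sequence in $\Gamma_u$, or a minimising sequence for $C_u$. Suppose that at least one particle tends to infinity, and that those which do not converge to a possibly empty configuration $Z$. Then $v\leq W(\cdot,Z)$ on $\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pot}, $u$ is bounded, so $C_u$ is finite. Equation \eqref{conj} gives $u\geq C_u$ and $\limsup_{|x|\to\infty}u(x)\leq\cE(Y)$ for every $Y\in(\R^d)^{N-1}$. On $\Gamma_u$ we have $u(x)=W(x,Y)+\cE(Y)$. This proves (a).

For a configuration $Z$ of at most $N$ particles, let $\cH(Z):=c(Z)-\sum_iv(z_i)-NC_u$. This equals $\cE$ for $N$ particles and $\cE-C_u$ for $N-1$ particles. Letting $x\to\infty$ in
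\begin{equation}\label{add}
\cH(x,Z)=\cH(Z)+W(x,Z)-v(x)
\end{equation}
shows, by downward induction on the number of particles, that $\cH\geq0$. Along the sequence in (b), $\cH\to0$. Discarding the interactions of the escaping particles and using lower semicontinuity, we get $\cH(Z)=0$. The claim now follows from \eqref{add}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diss}]
By \eqref{k}, \eqref{renorm} and Lemma~\ref{lem:pot}, each $k(x_i,x_j)$ is bounded above on $\Gamma_u$. If $w(\infty)=-\infty$, the theorem follows from $k_*(\infty)=\infty$.

Let now $w(\infty)=0$. Taking $\lambda=3/2$ in \eqref{LR}, we find that for large $t$
\[
w(t)\leq w(3t/2)+tf(t)/2\leq(1+\Lambda t)\,w(3t/2).
\]
We iterate this inequality, and we also apply \eqref{LR} with $\lambda=2-1/t$ together with \eqref{shiftw}. This gives, for large $t$,
\begin{equation}\label{lower}
w(2t)\geq e^{-C\log^2t}\qquad\text{and}\qquad\frac{w(2t)}{f(t)}\geq\frac1{C\sqrt t}.
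\end{equation}

Suppose that the theorem is false. Then there is a sequence in $\Gamma_u$ along which two particles $x,x'$ tend to infinity, with $t:=|x|\geq t':=|x'|$. We omit the index of the sequence. After extraction, each other particle either tends to infinity or converges. Let $Z'$ be the configuration of the convergent ones and $Z$ its limit, and put
\[
\delta:=\sum_i|z_i-z_i'|\to0,\qquad p:=P(Z)-P(Z'),\qquad|p|\leq\delta.
\]
For $\xi\in\{x,x'\}$, Lemma~\ref{lem:comp} gives $w(x-x')+W(\xi,Z')\leq v(\xi)\leq W(\xi,Z)$. By \eqref{taylor},
\[
0<\frac{w(x-x')}{f(|\xi|)}\leq\hat\xi\cdot p+C\delta\,\vartheta(t').
\]
Let $\lambda:=\max\{1,|x-x'|/t\}\in[1,2]$. Adding the two inequalities, we obtain
\begin{equation}\label{key}
Q:=\frac{w(\lambda t)}{f(t)}\leq\delta\,|\hat x+\hat x'|+C\delta\,\vartheta(t').
\end{equation}
In particular $Q\to0$. Since $\sqrt{2-\lambda}\leq\Lambda Q$ by \eqref{LR}, we have $\lambda\to2$. So eventually $|x-x'|=\lambda t$ and $t'\geq t/2$, and then
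\[
|\hat x+\hat x'|^2=\frac{(t+t')^2-\lambda^2t^2}{tt'}\leq8(2-\lambda)\leq8\Lambda^2Q^2.
\]
As $\delta\to0$, the first term on the right of \eqref{key} can be absorbed into the left. Eventually, therefore,
\begin{equation}\label{absorbed}
\frac{w(2t)}{f(t)}\leq Q\leq\vartheta(t/2)=\frac2t+\kappa(t/4).
\end{equation}
Along our sequence we thus have $f(t/4)\geq f(t)\geq w(2t)\geq e^{-C\log^2t}$. By convexity of $\log f$,
\[
\kappa(t/4)\leq\frac{\log f(t_0)-\log f(t/4)}{t/4-t_0}\leq\frac{C\log^2t}{t}.
\]
Now \eqref{absorbed} contradicts the second bound in \eqref{lower}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}
We first claim that minimising sequences for $C_u$ are bounded, and that there are $R,\gamma>0$ such that, for large $|x|$,
\begin{equation}\label{gap}
W(x,Y)+\cE(Y)\geq u(x)+\gamma\qquad\text{whenever }\max_i|y_i|>R.
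\end{equation}

If $w(\infty)=-\infty$, then \eqref{gap} follows from \eqref{k}, \eqref{renorm} and the boundedness of $\phi$. Moreover, for $N-1$ particles,
\[
\cE(Y)=\sum_{i<j}k(y_i,y_j)-\sum_i\phi(y_i)-\sum_i\omega(y_i),
\]
which is bounded below and coercive.

If $w(\infty)=0$, then \eqref{shiftw} shows that $w(x-y)/w(x)\to1$ as $x\to\infty$, locally uniformly in $y$. As the support of $\rho$ is unbounded, there are $(x_n,Y_n)\in\Gamma_u$ with $x_n\to\infty$. The $Y_n$ are bounded by Theorem~\ref{thm:diss}, so $v(x_n)\geq(N-1+o(1))w(x_n)$ by Lemma~\ref{lem:comp}(a). An unbounded minimising sequence for $C_u$ would give $v\leq(N-2+o(1))w$ by Lemma~\ref{lem:comp}(b), so there is none. Hence there are $R,\gamma>0$ with $\cE(Y)\geq C_u+2\gamma$ whenever $\max_i|y_i|>R$. This yields \eqref{gap}, because $W\geq0$ and $u\to C_u$.

The claim is proved. By lower semicontinuity, $\Sigma$ is non-empty and compact. Also, for large $|x|$, there exists $Y$ with $(x,Y)\in\Gamma_u$, and every such $Y$ satisfies $\max_i|y_i|\leq R$. We conclude by Danskin's envelope argument \cite{D}. Let
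\[
m(\theta):=\min_{Y'\in\Sigma}\theta\cdot P(Y')=\min_{p\in K_u}\theta\cdot p.
\]
We apply \eqref{taylor} with $z'=0$, first to such a $Y$, then to an element of $\Sigma$ attaining $m(\hat x)$, used as a competitor in \eqref{conj}. With $f=f(|x|)$, this gives
\begin{equation}\label{sandwich}
\cE(Y)+f\,\hat x\cdot P(Y)+o(f)=u(x)-(N-1)w(x)\leq C_u+f\,m(\hat x)+o(f).
\end{equation}
Since $f\to0$, we get $\cE(Y)\to C_u$, hence $\dist(Y,\Sigma)\to0$ by compactness. Therefore $\hat x\cdot P(Y)\geq m(\hat x)-o(1)$. As $\cE(Y)\geq C_u$, the two ends of \eqref{sandwich} agree up to $o(f)$. This proves \eqref{new} and \eqref{select}.\qed

\subsection{Proof of Theorem~\ref{thm:opt}}
Here $N=2$, and $f(t)$ is a positive multiple of $t^{-s-1}$. We use the following criterion for optimality.

\begin{lemma}\label{lem:verif}
Let $K$ be a non-empty compact convex set and $\Omega:=\R^d\setminus K$. Let $T$ be a continuous involution of $\Omega$ without fixed points, with $\dist(Tx,K)\to0$ as $x\to\infty$. Let $u\in C^1(\R^d)$ satisfy $u=M$ and $\nabla u=0$ on $K$, where $2M>w(\infty)$, and
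\begin{equation}\label{EL}
u(x)+u(Tx)=w(x-Tx),\qquad\nabla u(x)=(\nabla w)(x-Tx)\qquad(x\in\Omega).
\end{equation}
Then, for every $T$-invariant density $\rho$ on $\Omega$, the plan $({\rm id},T)_\#\rho/2$ is optimal and $u$ is a $c$-conjugate Kantorovich potential with $K_u=K$.
\end{lemma}

\begin{proof}
By \eqref{EL}, $u(y)=w(y)-M+o(1)$ at infinity, and this tends to $w(\infty)-M<M$. As $u$ has no critical point in $\Omega$, its maximum is attained exactly on $K$.

Fix $x\in\R^d$ and let $\Phi(y):=w(y-x)-u(y)$, which tends to $M$ at infinity. The point $y=x$ is not a local minimiser, because $f(0^+)=\infty$. Since $\nabla w$ is injective and does not vanish, a point $y\neq x$ is critical if and only if $y\in\Omega$ and $Ty=x$. If $x\in K$, there is no such point, so $\inf\Phi=M=u(x)$. If $x\in\Omega$, the only one is $Tx$, and $\Phi(Tx)=u(x)<M$, so again $\inf\Phi=u(x)$. Thus $u=u^c$. Optimality of $u$ and of the plan follows from \eqref{EL}, and $\Sigma=K$ because $\cE(y)=-u(y)$.
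\end{proof}

\emph{Proof of} (b). We use the radial solutions known from \cite{BDG,CFK}. Let $\tau$ be a decreasing $C^1$ involution of $(0,\infty)$ with $\tau(1)=1$, and set
\begin{equation}\label{radial}
Tx=-\tau(|x|)\hat x,\qquad u(x)=\frac{w(2)}2-\int_1^{|x|}f(a+\tau(a))\dd a.
\end{equation}
The hypotheses of Lemma~\ref{lem:verif} hold with $K=\{0\}$ and $M=u(0)>w(2)/2$; the first identity in \eqref{EL} is checked by differentiating in $|x|$. For $\rho$ we take a multiple of the sum of $e^{-|x|}1_{|x|>1}$ and its image under $T$. For $t=|x|\geq1$,
\[
u(x)-C_u-w(x)=-\int_t^\infty\big(f(a)-f(a+\tau(a))\big)\dd a\leq-\frac{\tau(2t)f(t)}C,
\]
where we have kept only $a\in[t,2t]$. It suffices to choose $\tau$ on $[1,\infty)$ with $\tau'<0$, $\tau'(1)=-1$, $\tau(\infty)=0$ and $\tau(2t)/\eta(t)\to\infty$, and to extend it by its inverse.

\medskip
\emph{Proof of} (a). By scaling, it is enough to realise $\eps K$ for one $\eps>0$. We perturb the solution $(T_0,u_0)$ given by \eqref{radial} with $\tau(t)=1/t$, taking the force between the two particles as the variable.

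Let $M:=u_0(0)$, $\beta:=1/(s+1)$, $U:=\{q\in\R^d:|q|<f(2)\}$ and $U':=U\setminus\{0\}$. The function $\varphi(t):=f(t+1/t)$ is an increasing diffeomorphism from $(0,1)$ onto $(0,f(2))$, with $\varphi^{-1}(a)\asymp a^\beta$. On the unit ball $B_1$, the function $M-u_0$ is the Legendre transform of
\[
G_0(q):=\int_0^{|q|}\varphi^{-1}(a)\dd a\qquad(q\in\overline U),
\]
and $D^2G_0>0$ on $U'$.

\emph{Step 1: the perturbation.} Let $h(q):=\max_{p\in K}p\cdot q$, let $\zeta\in C_c^\infty(\R^d)$ be an even probability density, and set
\[
I(q,\sigma):=\int h(q+\sigma\xi)\zeta(\xi)\dd\xi,\qquad G_1(q):=I(q,|q|^{1+\beta}).
\]
The function $I$ is Lipschitz, convex, and even in $\sigma$. It is therefore non-decreasing in $\sigma\geq0$, and $G_1$ is convex. For $\sigma>0$, $I$ is smooth, with $\nabla_qI\in K$ and $|D^2I|\leq C/\sigma$. Thus $G_1$ is smooth on $U'$, where
\begin{equation}\label{G1}
|G_1-h|\leq C|q|^{1+\beta},\quad\dist(\nabla G_1,K)\leq C|q|^\beta,\quad|D^2G_1|\leq C|q|^{-1-\beta}.
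\end{equation}
Take $\chi\in C_c^\infty(U)$ equal to $1$ near $0$, and let $G:=G_0+\eps\chi G_1$. This function is convex near $0$, with $\partial G(0)=\eps K$. For small $\eps$ we have $\eps K\subset B_1$, and $D^2G>0$, $|\nabla G|<1$ on $U'$. In particular $G$ is strictly convex on $\overline U$.

\emph{Step 2: the inner particle.} By strict convexity, $G^*(y):=\max_{q\in\overline U}\{q\cdot y-G(q)\}$ is $C^1$, and $\nabla G^*(y)$ is the maximiser. For $y\in B_1$ the maximiser lies in $U$, because the radial derivative of $G$ equals $1$ on $\partial U$. It is $0$ exactly when $y\in\eps K$. Consequently $\mathsf Y:=\nabla G$ is a diffeomorphism from $U'$ onto $B_1\setminus\eps K$, with inverse $\nabla G^*$. Both $G^*$ and $\nabla G^*$ vanish on $\eps K$.

\emph{Step 3: the outer particle.} Let $\mathsf X(q):=\mathsf Y(q)-f^{-1}(|q|)\hat q$. For $\eps=0$ this is $\mathsf X_0(q)=-\hat q/\varphi^{-1}(|q|)$, a diffeomorphism from $U'$ onto $\{|x|>1\}$. Its inverse $\mathsf q(x)=-f(|x|+1/|x|)\hat x$ satisfies
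\[
|D\mathsf q(x)|\leq C|x|^{-s-2}\leq C'|\mathsf q(x)|^{1+\beta}.
\]
By \eqref{G1}, the map $\Psi:=\nabla(\chi G_1)\circ\mathsf q$, extended by zero to $\overline B_1$, is smooth, bounded and Lipschitz on $\R^d$. For small $\eps$, ${\rm id}+\eps\Psi$ is thus a diffeomorphism of $\R^d$, equal to the identity near $\overline B_1$. So $\mathsf X=({\rm id}+\eps\Psi)\circ\mathsf X_0$ is also a diffeomorphism from $U'$ onto $\{|x|>1\}$.

\emph{Step 4: conclusion.} Let $T$ exchange $\mathsf X(q)$ and $\mathsf Y(q)$ for each $q\in U'$, and let $Tx:=-x$ for $|x|=1$. Put
\[
u:=M-G^*\ \text{ on }\overline B_1,\qquad u(x):=w(x-Tx)-u(Tx)\ \text{ for }|x|>1.
\]
Near the unit sphere $(T,u)=(T_0,u_0)$. Hence $T$ is a smooth involution of $\Omega=\R^d\setminus\eps K$, and $u\in C^1(\R^d)$. At $y=\mathsf Y(q)$ we have $\nabla u(y)=-q=(\nabla w)(y-Ty)$. When the definition of $u$ on $\{|x|>1\}$ is differentiated, the terms containing $DT$ therefore cancel, and \eqref{EL} holds on all of $\Omega$. Since $|\mathsf X(q)|\asymp|q|^{-\beta}$, \eqref{G1} gives $\dist(Tx,\eps K)\leq C/|x|$ for $|x|>1$. So Lemma~\ref{lem:verif} applies.

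Let $\rho$ be a multiple of $(1+|x|^2)^{-d}$ on $\overline B_1\setminus\eps K$, extended to $\Omega$ by $T$-invariance and normalised to mass $2$. As $(1+|x|^2)^{-d}\dd x$ is $T_0$-invariant, $\rho$ is smooth and positive on $\Omega$. Its mass outside $B_t$ is at most a constant times the volume of $\{0<\dist(\cdot,\eps K)\leq C/t\}$, which is $O(1/t)$. Hence $\int_{|x|>1}|w|\rho<\infty$, and $K_u=\eps K$. Finally, by \eqref{select}, any $c$-conjugate Kantorovich potential $u'$ satisfies
\[
\min_{p\in K_{u'}}\theta\cdot p=\lim_{t\to\infty}\theta\cdot T(t\theta)\qquad\text{for all }\theta\in\mathbb S^{d-1}.
\]
The right-hand side does not depend on $u'$, so $K_{u'}=K_u$.\qed

\subsection{Proof of Corollary~\ref{cor}}
By \eqref{conj}, the locally bounded function $u$ is an infimum of superharmonic functions. It therefore dominates its averages over balls, and $-\Delta u\geq0$. By \eqref{gap}, $u$ is locally Lipschitz outside a ball. Let $\bar u(t)$ be its mean over $\partial B_t$. For $\mu>1$ and large $t$, Gauss's law reads
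\[
\bar u(t)-\bar u(\mu t)=\int_t^{\mu t}f(a)\,\rho_{\rm ext}(B_a)\dd a.
\]
On the other hand, \eqref{new} gives $\bar u=C_u+(N-1)w-\frac12\mathsf b(K_u)f+o(f)$. The non-increasing function $n(t):=N-1-\rho_{\rm ext}(B_t)$ thus satisfies
\[
\int_t^{\mu t}f(a)n(a)\dd a=\tfrac12\mathsf b(K_u)(1-\mu^{1-d})f(t)+o(f(t)).
\]
As in the monotone density theorem, we bound $n(a)$ between $n(\mu t)$ and $n(t)$, and find
\[
\ell(\mu)\leq\liminf_{t\to\infty}tn(t)\leq\limsup_{t\to\infty}tn(t)\leq\mu\,\ell(\mu),\qquad\ell(\mu):=\frac{\mathsf b(K_u)(1-\mu^{1-d})}{2\int_1^\mu a^{1-d}\dd a}.
\]
It remains to note that $\ell(\mu)\to(d-1)\mathsf b(K_u)/2$ as $\mu\downarrow1$.\qed

\section{Failure of dissociation}\label{sec:fail}

In Theorem~\ref{thm:iff}, (i) implies (ii) by Lemma~\ref{lem:pot} and Theorem~\ref{thm:diss}. It implies (iii) by Theorem~\ref{thm:main}, since $f=o(|w|)$; when $w(\infty)=0$, this comes from \eqref{shiftw}. Both converses are contained in the following statement.

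\begin{theorem}[Escape in pairs]\label{thm:pairs}
Let $d\geq2$ and $N\geq3$, and suppose that \eqref{LR} fails. There is a density in the Schwartz class such that, under every minimiser of \eqref{SCE} and for every ball, two particles lie outside the ball with positive probability. All its $c$-conjugate Kantorovich potentials satisfy
\[
0\leq u(x)-C_u\leq(N-2)\,w(x)\qquad\text{whenever }x\cdot e_1\geq0.
\]
\end{theorem}

We first solve a problem on a countable set of points, and then thicken the points into balls. In a related spirit, Di Marino, Lewin and Nenna \cite{DLN} used finitely many sites to build a Coulomb system which binds two or four electrons, but not three.

\begin{proof}
As \eqref{LR} fails, $w(\infty)=0$, and $\sqrt{2-\lambda}\,f(t)/w(\lambda t)$ is unbounded on $[a,\infty)\times[1,2]$ for every $a$. Let $\tilde w:=\min\{w,w(1)\}$, and let $\tilde c\leq c$ be the corresponding cost, which is uniformly continuous. Put
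\[
J:=N-2,\qquad M:=\frac{w(1)}{2N},\qquad g_0:=\frac M{4N}.
\]

\emph{Step 1: the core.} For $L\geq t_0+2$ and $\sigma=(\sigma_0,\dots,\sigma_{J-1})\in[0,1]^J$, let $Y(\sigma)$ consist of the points $-(iL+\sigma_i)e_1$, $0\leq i<J$. We call $i$ the \emph{site} of such a point. Write
\[
c(Y(\sigma))=V+\sum_iF_i\sigma_i+S(\sigma),
\]
where $V$ and $(F_i)$ are the value and the gradient of the left-hand side at $\sigma=0$. By strict convexity of $w$ on $[t_0,\infty)$, we have $S\geq0$, with equality exactly when all the $\sigma_i$ coincide. So for each $\tau\in(0,1]$ there is $\gamma(\tau)>0$ such that $S(\sigma)\geq\gamma(\tau)$ whenever two entries of $\sigma$ differ by at least $\tau/2$. We fix $L$ so large that $V\leq M/4$ and $|F_i|\leq g_0$.

\emph{Step 2: the escaping pairs.} Given $\tau_n\in(0,1]$, $t_n\geq t_0$ and $\lambda_n\in[1,2]$, set $Y_n:=Y(\tau_n,\dots,\tau_n)$, $Y_\infty:=Y(0)$ and
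\begin{gather*}
x_n^\pm:=t_n\Big(\sqrt{1-\lambda_n^2/4}\;e_1\pm\frac{\lambda_n}2e_2\Big),\qquad X_n:=(x_n^+,x_n^-,Y_n),\\
b_n:=w(x_n^+-x_n^-)=w(\lambda_nt_n),\qquad g_n:=W(x_n^\pm,Y_\infty)-W(x_n^\pm,Y_n).
\end{gather*}
We say that the points of $X_n$ have \emph{level} $n$. The quantity $W(x_n^\pm,Y(\sigma))$ does not depend on the sign, is non-increasing in each $\sigma_i$, and is at most $Jw(t_n)$. Keeping only the site $i=0$ and using \eqref{shift}, we get
\[
g_n\geq w(t_n)-w\Big(t_n+\tau_n\sqrt{1-\lambda_n^2/4}\Big)\geq\tfrac12e^{-\kappa(t_0)}\,\tau_n\sqrt{2-\lambda_n}\,f(t_n).
\]
Start from $\tau_1=1$. Once $\tau_n$ is known, the failure of \eqref{LR} lets us choose $t_n\geq t_{n-1}+2$ and $\lambda_n<2$ with
\begin{equation}\label{choice1}
4b_n\leq g_n,\qquad Jw(t_n)\leq\min\{g_{n-1}/8,\ \gamma(\tau_n)/2\}.
\end{equation}
We then choose $0<\tau_{n+1}\leq\tau_n/2$ so small that
\begin{equation}\label{choice2}
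W(x_n^\pm,Y_\infty)-W(x_n^\pm,Y_{n+1})\leq g_n/8.
\end{equation}
Note that $0<g_n\leq Jw(t_n)\leq g_{n-1}/8$.

\emph{Step 3: a discrete potential.} Define $\psi$ on the points of all the $X_n$ by
\[
\psi\big(-(iL+\tau_n)e_1\big):=M+F_i\tau_n-\frac{g_n}J,\qquad\psi(x_n^\pm):=W(x_n^\pm,Y_\infty)-\frac{g_n-b_n}2.
\]
Let $u_*:=\psi-(JM-V)/N$. For an $N$-tuple $Z$ of these points, put
\[
D(Z):=\tilde c(Z)-\sum_iu_*(z_i)=\tilde c(Z)+JM-V-\sum_i\psi(z_i).
\]
We claim that $D(Z)=0$ if $Z$ is a permutation of some $X_n$, and that otherwise
\begin{equation}\label{strict}
D(Z)\geq g_j/4,\qquad\text{where $j$ is the smallest level in }Z.
\end{equation}

If $Z$ contains $\nu$ core points, then $\sum_i\psi(z_i)\leq\nu M+M/4$, so
\[
D(Z)\geq\tilde c(Z)+(J-\nu)M-M/2.
\]
This is at least $M/2$ if $\nu<J$. The same is true if two particles share a site, since then $\tilde c(Z)\geq2NM$. In the remaining case we have, up to order, $Z=(x,x',Y)$, where $x,x'$ are among the $x_n^\pm$ and $Y=Y(\sigma)$ with $\sigma_i=\tau_{m_i}$. Then
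\[
D(Z)=E+e(x)+e(x')+\tilde w(x-x'),
\]
where $E:=S(\sigma)+\frac1J\sum_ig_{m_i}$ and $e(\xi):=W(\xi,Y)-\psi(\xi)$. Let $m:=\min_im_i$. If $Y=Y_m$, then $E=g_m$; otherwise $E\geq\gamma(\tau_m)\geq2g_m$. From $W(x_n^\pm,Y)\geq W(x_n^\pm,Y_m)$, \eqref{choice1} and \eqref{choice2}, we get
\[
e(x_n^\pm)\geq\begin{cases}
g_n/4&\text{if }n<m,\\
-(g_m+b_m)/2\geq-5g_m/8&\text{if }n=m,\\
-g_m/8&\text{if }n>m.
\end{cases}
\]
If $j<m$, then $D(Z)\geq g_m+g_j/4-5g_m/8\geq g_j/4$. If $j=m$, there are three cases.
\begin{itemize}
\item If $Y\neq Y_m$, then $D(Z)\geq2g_m-5g_m/4\geq g_m/4$.
\item If $Y=Y_m$ and one of $x,x'$ has level above $m$, then $D(Z)\geq g_m-5g_m/8-g_m/8=g_m/4$.
\item If all levels equal $m$, then $e(x)=e(x')=-(g_m+b_m)/2$, so $D(Z)=\tilde w(x-x')-b_m$. This is $0$ if $x\neq x'$, and $w(1)-b_m\geq g_m$ if $x=x'$.
\end{itemize}
This proves the claim.

\emph{Step 4: thickening.} Let $\eta_n:=g_n/(16N)$. Choose radii $\delta_n\leq1/4$, decreasing to $0$, with two properties. First, the closed balls of radius $\delta_n$ around the points of level $n$, for all $n\geq1$, are pairwise disjoint. Second, $\tilde c$ changes by at most $\eta_n$ when each particle moves by at most $2\delta_n$. Place a smooth probability density in each ball.

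On the product $\Pi_n$ of the $N$ balls of level $n$ we have $c=\tilde c$. Kantorovich duality for a continuous cost on compact sets gives an optimal coupling $\pi_n$ of the $N$ densities of level $n$, and $N$ continuous optimal dual functions, each the $c$-transform of the others. Each of these has oscillation at most $\eta_n$. At a point of the support of $\pi_n$, their sum is within $\eta_n$ of $c(X_n)=\sum_{z\in X_n}u_*(z)$. After adding constants with zero sum, each function is therefore within $2\eta_n$ of the value of $u_*$ at the centre of its ball.

Let $u_1$ be given by these functions on the balls and by $-\infty$ elsewhere. Then $c-\sum_iu_1(z_i)\geq0$ on each $\Pi_n$ and its permutations, with equality $\pi_n$-almost everywhere. On any other product of $N$ balls, \eqref{strict} gives
\[
c-\sum_iu_1(z_i)\geq g_j/4-(2N+1)\eta_j>0.
\]
Take positive weights $\alpha_n$ with sum $1$, and let $\rho$ be the sum of the marginals of $\sum_n\alpha_n\pi_n$. If the weights decrease fast enough, $\rho$ is a Schwartz function. The function $u_1$ is admissible and bounded on the balls, and $\int u_1\rho$ is the cost of the symmetrisation of $\sum_n\alpha_n\pi_n$. So $u_1$ is a Kantorovich potential.

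It follows that every minimiser is concentrated on the permutations of the $\Pi_n$, and gives mass $\alpha_n>0$ to those of level $n$. This is the first assertion. If $u$ is any $c$-conjugate Kantorovich potential, then $\Gamma_u$ meets every $\Pi_n$. Lemma~\ref{lem:comp} then yields $0\leq u-C_u\leq W(\cdot,Y_\infty)$, and $W(x,Y_\infty)\leq Jw(x)$ when $x\cdot e_1\geq0$.
\end{proof}

\begin{remark}
Since $\lambda_n<2$, the balls around the $x_n^\pm$ may be taken inside $\{x\cdot e_1>0\}$. The asymptotics (iii) then fails on the support of $\rho$ itself, for every Kantorovich potential. This support is not connected, and we do not know whether the same failure can occur for a density which is positive everywhere.
\end{remark}

\end{document}
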